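\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\sX}{\mathcal X}
\newcommand{\bx}{\bar x}
\newcommand{\ps}{\varphi_*}
\newcommand{\e}{\epsilon}

\title{Which Optimal Stopping Values Come from a\\ Time-Homogeneous Generalised Diffusion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
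Suppose that the values of a one-parameter family of discounted optimal stopping problems are known, but the underlying diffusion is not. For reflected diffusions in natural scale, and smooth payoffs with the single crossing property, Hobson and Klimmek gave sufficient conditions on the values for a consistent diffusion to exist and for it to be unique.

We give explicit conditions which are necessary and sufficient, and we describe all solutions. The payoffs need not be smooth, monotone or strictly positive, and optimal stopping rules need not exist. We then show that if either single crossing or reflection is dropped, deciding whether a consistent diffusion exists is NP-hard.

\smallskip\noindent{\small{\em Keywords\/}: inverse optimal stopping, generalised diffusions, generalised convexity, single crossing, NP-hardness}
\end{abstract}

\section{Introduction}

A diffusion, a discount rate and a family of payoffs $G(\cdot,\theta)$ determine a family of optimal stopping values $V(\theta)$. The inverse problem asks which functions $V$ arise in this way, and from which diffusions. In finance it is the problem of calibrating a model to the prices of perpetual American options.

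For puts, calls and closely related payoffs the problem was studied by Alfonsi and Jourdain \cite{AJ1,AJ2}. Ekstr\"om and Hobson \cite{EH} treated puts without smoothness assumptions, and Lu \cite{Lu} treated a discrete set of strikes. General payoffs were introduced by Hobson and Klimmek \cite{HK}, who work with reflected diffusions in natural scale and assume the single crossing, or Spence--Mirrlees, condition. Klimmek \cite{K} added a running reward and a free scale function, for problems in which threshold rules are optimal. (The inverse problem of Kruse and Strack \cite{KS} is a different one: there the diffusion is known.)

The closest results to ours are those of \cite{HK}. Theorem 5.1 of that article says that a consistent diffusion exists precisely when there is an increasing convex function $\varphi$, with $\varphi(0)=1$, such that $V(\theta)=\sup_xG(x,\theta)/\varphi(x)$. This leaves open how to tell from $V$ whether there is such a function. Theorem 5.4 of \cite{HK} gives three sufficient conditions, the last of which again asks for an unknown convex function. Theorem 5.18 gives a sufficient condition for uniqueness, and several lemmas describe ways in which uniqueness can fail. We know of no later work which closes the gap between necessary and sufficient conditions.

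In this article we close it. From the data we compute two functions, a lower barrier $h$ and a convex envelope $\ps$. Apart from one exceptional case, which we also solve, the solutions are exactly the admissible convex functions between the two. This yields criteria for existence, for uniqueness, and for existence of a solution with continuous paths. Several ingredients come from \cite{HK}: the dual function $h$, the monotonicity of the contact sets, and the use of chords and rays to fill in where the data are silent. The new point is that a single set of contact points, determined by the data, is forced on every solution and is also enough to recover every value, once the behaviour at infinity is accounted for.

One would like such a criterion for arbitrary payoffs, and for diffusions which are not reflected. Our second main result is that, unless $\mathrm P=\mathrm{NP}$, there is no efficient criterion in either setting. Without single crossing the inverse problem encodes Boolean satisfiability, even for smooth increasing payoffs. Without reflection it does so even under single crossing.

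\section{The Inverse Problem and the Main Results}\label{s:setup}

Fix $\rho>0$. Let $B$ be a Brownian motion started at $0$, with local times $L^z_u$. Let $m$ be a Radon measure on an open interval $J\ni0$, and put $\Gamma_u=\int_JL^z_u\,m(dz)$. The generalised diffusion $X$ with speed measure $m$ is $B$, stopped on leaving $J$ and time-changed by the right-continuous inverse of $\Gamma$. Write $\sX$ for the class of these processes. For a continuous payoff $G\ge0$ set
\begin{equation}\label{eq:value}
V_X(\theta)=\sup_\tau\E\big[e^{-\rho\Gamma_\tau}G(B_\tau,\theta)\big],
\end{equation}
where $\tau$ runs over finite stopping times of $B$ not exceeding the exit time from $J$. If $m$ has full support this is the usual discounted stopping value for $X$. If $m$ vanishes on an interval then $X$ jumps across it, and (\ref{eq:value}) allows stopping at the levels which are jumped over. This is the convention implicit in \cite[Lemma 2.1, Theorem 5.1]{HK}. Section \ref{ss:literal} treats the alternative.

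We call $u$ an eigenfunction if $u''=2\rho\,u\,m$ on $J$ in the sense of distributions. By the It\^o--Tanaka formula, $e^{-\rho\Gamma}u(B)$ is then a local martingale until $B$ leaves $J$.

The class $\sX_0$ of diffusions reflected at zero is obtained by taking $J=(-\infty,\xi)$ and $m$ carried by $[0,\xi)$, with $0$ in its support. For this class nothing is paid at negative levels. Let $\varphi$ be the eigenfunction which equals $1$ on $(-\infty,0]$. If $\xi<\infty$, extend it by its left limit at $\xi$ and by $+\infty$ beyond. As in \cite[Theorem 5.1]{HK}, the relation $m=\varphi''/(2\rho\varphi)$ identifies $\sX_0$ with
\[
\Phi=\{\varphi:[0,\infty)\to[1,\infty]\ \text{convex and lower semicontinuous},\ \varphi(0)=1,\ \varphi>1\text{ on }(0,\infty)\}.
\]
The function which is infinite on $(0,\infty)$ stands for the process absorbed at $0$. We always set $\varphi'(0-)=0$. Since $e^{-\rho\Gamma}\varphi(B)$ is a supermartingale, and is a bounded martingale up to the hitting time of any $x\in[0,\xi)$,
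\begin{equation}\label{eq:forward}
V_X(\theta)=\sup_{x\ge0}\frac{G(x,\theta)}{\varphi(x)},\qquad X\in\sX_0.
\end{equation}

Let $\Theta$ be an interval, not necessarily closed or bounded, with endpoints $\theta_-<\theta_+$. The data are $G$ and an arbitrary function $V:\Theta\to(0,\infty)$. We call $X$, or $\varphi$, \emph{consistent} if $V_X=V$ on $\Theta$.

\begin{assumption}[Single crossing]\label{ass}
$G$ is non-negative and jointly continuous. For $x<x'$ and $\theta<\theta'$,
\begin{equation}\label{eq:sc}
G(x,\theta')\,G(x',\theta)\le G(x,\theta)\,G(x',\theta'),
\end{equation}
with strict inequality whenever the left-hand side is positive.
\end{assumption}

This holds if $g=\log G$ satisfies \cite[Assumption 3.6]{HK}. It also holds for $G=(x-\theta)^+$. The reverse Spence--Mirrlees condition is covered by replacing $\theta$ with $-\theta$. Assumption \ref{ass} is in force except in Sections \ref{s:hard} and \ref{ss:multi}. Define
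\[
f_\theta(x)=\frac{G(x,\theta)}{V(\theta)},\qquad h(x)=1\vee\sup_{\theta\in\Theta}f_\theta(x),\qquad x\ge0 .
\]
The function $h$ is lower semicontinuous, with values in $[1,\infty]$. Apart from the floor at $1$ it is the function $e^{v^g}$ of \cite{HK}, where $v=\log V$. The analogue of $g$-convexity of $v$ is
\begin{equation}\label{eq:gconvex}
\sup_{x\ge0}f_\theta(x)/h(x)=1\qquad\text{for all }\theta\in\Theta .
\end{equation}
Roughly speaking, $\ps$ is obtained by keeping $h$ at those points at which some $f_\theta$ has its only contact with $h$, and taking the convex envelope; see (\ref{eq:envelope}). The results are as follows, with precise statements in Theorems \ref{t:exist}, \ref{t:unique} and \ref{t:hard}.

\medskip\noindent{\bf Existence:} Outside one exceptional case, there is a consistent $X\in\sX_0$ if and only if (\ref{eq:gconvex}) holds, $h\le\ps$, and $\ps>1$ on $(0,\infty)$. The solutions are then the $\varphi\in\Phi$ with $h\le\varphi\le\ps$. In the exceptional case, existence also requires an explicit slope to be finite.

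\medskip\noindent{\bf Uniqueness:} The solution is unique if and only if no gap in the set of forced contact points is slack in the sense of Definition \ref{d:slack}.

\medskip\noindent{\bf Hardness:} Existence is NP-hard to decide in $\sX_0$ without Assumption \ref{ass}, and in $\sX$ with it.

\section{Contact Sets and the Convex Envelope}\label{s:contact}

Define
\[
C(\theta)=\{x\ge0:f_\theta(x)=h(x)\},\qquad\theta_R=\sup\{\theta\in\Theta:C(\theta)\ne\emptyset\},
\]
with $\theta_R=\theta_-$ if every $C(\theta)$ is empty. The first lemma is a monotonicity statement of a standard kind; compare Topkis \cite{T} and \cite[Lemmas 3.9 and 4.2]{HK}. The second deals with contact at infinity. The lemmas of this section are proved in the Appendix.

\begin{lemma}\label{l:order}
{\rm(i)} If $\theta<\theta'$ and $x\in C(\theta')$, then $C(\theta)\subseteq[0,x]$ and $\limsup_{y\to\infty}f_\theta(y)/h(y)<1$.

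{\rm(ii)} Suppose (\ref{eq:gconvex}) holds. Then $V$ is lower semicontinuous, and $C(\theta)$ is a singleton for all but countably many $\theta<\theta_R$.
\end{lemma}

\begin{lemma}\label{l:escape}
Suppose (\ref{eq:gconvex}) holds and $C(\theta)=\emptyset$. Then $f_{\theta'}\le f_\theta$ for all $\theta'>\theta$. Moreover, for each $\eta\in(0,1)$ we have $f_\theta(x)\ge\eta\sup_{\theta'\in\Theta}f_{\theta'}(x)$ for all sufficiently large $x$.
\end{lemma}

The set of forced contact points is
\[
D=\{0\}\cup\{x:C(\theta)=\{x\}\text{ for some }\theta<\theta_R\}.
\]
Let $K$ be its closure in $[0,\infty)$, and let $\bx=\sup D$. A \emph{gap} is a component of $[0,\infty)\setminus K$. We say that $\varphi$ \emph{meets $h$ at infinity along $A$} if there are $x_n\in A$ with $x_n\to\infty$, $\varphi(x_n)<\infty$ and $h(x_n)/\varphi(x_n)\to1$. We omit the words `along $A$' when $A=[0,\infty)$, which is the only case needed before Section \ref{ss:literal}.

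\begin{proposition}\label{p:reduce}
Let $\varphi\in\Phi$, and let $A\subseteq[0,\infty)$ be a closed set containing $0$. Then
\[
\sup_{x\in A}G(x,\theta)/\varphi(x)=V(\theta)\qquad\text{for all }\theta\in\Theta
\]
if and only if all of the following hold: (\ref{eq:gconvex}); $\varphi\ge h$ on $A$; $D\subseteq A$ and $\varphi=h$ on $D$; and, if $\theta_R<\theta_+$, $\varphi$ meets $h$ at infinity along $A$.
\end{proposition}

\begin{proof}
Suppose $\sup_Af_\theta/\varphi=1$ for all $\theta$. Then $f_\theta\le h\le\varphi$ on $A$, and (\ref{eq:gconvex}) follows. Any maximiser $x\in A$ lies in $C(\theta)$ and has $\varphi(x)=h(x)$. The ratio $f_\theta/\varphi$ is upper semicontinuous, so for $\theta<\theta_R$ Lemma \ref{l:order}(i) shows that a maximiser exists. Hence $D\subseteq A$ and $\varphi=h$ on $D$. For $\theta>\theta_R$ there is no maximiser. A maximising sequence then tends to infinity, and $h/\varphi\to1$ along it.

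Conversely, suppose the conditions hold. Then $\sup_Af_\theta/\varphi\le1$. Call $\theta$ good if equality holds.

\emph{Step 1.} Suppose $\theta_n\to\theta\in\Theta$, where $\theta_n<\theta_R$, $C(\theta_n)=\{x_n\}$ and $(x_n)$ is bounded. We may assume $x_n\to x\in A$. By lower semicontinuity of $\varphi$ and of $V$,
\[
\varphi(x)\le\liminf\varphi(x_n)=\liminf\frac{G(x_n,\theta_n)}{V(\theta_n)}\le f_\theta(x).
\]
So $\theta$ is good. By Lemma \ref{l:order} this covers every $\theta<\theta_R$. It also covers $\theta=\theta_R$ if $\theta_R>\theta_-$ and $\bx<\infty$.

\emph{Step 2.} Suppose $C(\theta)=\emptyset$ and $\varphi$ meets $h$ at infinity along a sequence $(x_n)$ in $A$. Elements of $\Phi$ tend to infinity, so $h(x_n)>1$ eventually. Lemma \ref{l:escape} gives $f_\theta(x_n)/h(x_n)\to1$, and $\theta$ is good. This covers every $\theta>\theta_R$. It also covers $\theta=\theta_R$ if $\bx=\infty$, since then $C(\theta_R)=\emptyset$ by Lemma \ref{l:order}(i) and we may take $x_n\in D$.

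\emph{Step 3.} There remains the case $\theta=\theta_R=\theta_-\in\Theta$. For $\theta<\theta''<\theta'$, Lemma \ref{l:escape} gives $f_{\theta'}\le f_{\theta''}$. Letting $\theta''\downarrow\theta$ and using lower semicontinuity of $V$, we get $f_{\theta'}\le f_\theta$. Since $\theta'$ is good, so is $\theta$.
\end{proof}

Now put
\[
\kappa=\begin{cases}\limsup_{x\to\infty}h(x)/x&\text{if }\theta_R<\theta_+,\\ \infty&\text{if }\theta_R=\theta_+,\end{cases}
\]
and define, with $\alpha$ and $\beta$ real,
\begin{equation}\label{eq:envelope}
\ps(x)=\sup\{\alpha+\beta x:\ \alpha\le1,\ 0\le\beta\le\kappa,\ \alpha+\beta y\le h(y)\text{ for all }y\in D\}.
\end{equation}
This function is convex, non-decreasing and lower semicontinuous. It satisfies $\ps(0)=1$ and $\ps\le h$ on $D$.

\begin{lemma}\label{l:envelope}
The following hold whatever value $\kappa\in[0,\infty]$ is used in (\ref{eq:envelope}).

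{\rm(i)} If $\varphi\in\Phi$, $\varphi\le h$ on $D$ and $\lim_{x\to\infty}\varphi(x)/x\le\kappa$, then $\varphi\le\ps$.

{\rm(ii)} $\ps$ is finite and affine on the closure of each bounded gap. For $x>\bx$ we have $\ps(x)=\ps(\bx)+\kappa(x-\bx)$.

{\rm(iii)} All elements of $\Phi$ which equal $h$ on $D$ agree on $K$, and dominate $h$ there.
\end{lemma}

\begin{remark}
In the smooth setting of \cite{HK} the contact points can be read off from $V$. If $v$ is differentiable at an interior point $\theta$ and $x\in C(\theta)$, then $\theta$ maximises $g(x,\cdot)-v$. So $x$ is the unique root of $g_\theta(x,\theta)=v'(\theta)$, and $h(x)=G(x,\theta)/V(\theta)$.
\end{remark}

\section{Application of the Envelope to the Inverse Problem}\label{s:inverse}

\subsection{Existence}

Call the data \emph{exceptional} if $\theta_R<\theta_+$, $\bx<\infty$ and $\kappa=\infty$. In this case $\ps$ is infinite beyond $\bx$, although some values can only be obtained by waiting for arbitrarily high levels. For $b>\bx$ define
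\[
Q(b)=\max\Big\{\ps'(\bx-),\ \sup_{\bx<x<b}\frac{h(x)-\ps(\bx)}{x-\bx}\Big\},
\]
with $Q\equiv\infty$ if $\ps(\bx)=\infty$.

\begin{theorem}\label{t:exist}
There is a consistent $X\in\sX_0$ if and only if
\begin{enumerate}
\item[{\rm(a)}] (\ref{eq:gconvex}) holds;
\item[{\rm(b)}] $h\le\ps$ on $[0,\infty)$, and $\ps>1$ on $(0,\infty)$;
\item[{\rm(c)}] if the data are exceptional, $Q(b)<\infty$ for every $b>\bx$.
\end{enumerate}
Suppose these conditions hold. If the data are not exceptional, the set of consistent eigenfunctions is
\begin{equation}\label{eq:interval}
\{\varphi\in\Phi:\ h\le\varphi\le\ps\},
\end{equation}
and $\ps$ is its greatest element. If the data are exceptional, the consistent eigenfunctions are the elements of (\ref{eq:interval}) which meet $h$ at infinity, and there are uncountably many.
\end{theorem}

\begin{proof}
Any $\varphi$ in (\ref{eq:interval}) equals $h$ on $D$, and so equals $\ps$ on $K$ by Lemma \ref{l:envelope}(iii). If in addition $\varphi(b)<\infty$ for some $b>\bx$, then $\ps'(\bx-)\le\varphi'(\bx-)$, and convexity gives
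\begin{equation}\label{eq:Q}
Q(b)\le\frac{\varphi(b)-\varphi(\bx)}{b-\bx}<\infty .
\end{equation}

Let $\varphi$ be consistent. Proposition \ref{p:reduce} gives (a), $\varphi\ge h$, and $\varphi=h$ on $D$. If $\theta_R<\theta_+$ then $\varphi$ meets $h$ at infinity, so $\varphi$ is finite and $\lim\varphi(x)/x\le\kappa$. In all cases Lemma \ref{l:envelope}(i) gives $\varphi\le\ps$. Thus $\varphi$ lies in (\ref{eq:interval}), (b) holds, and (c) follows from (\ref{eq:Q}).

Conversely, assume (a) and (b), so that $\ps$ lies in (\ref{eq:interval}). By Proposition \ref{p:reduce}, an element $\varphi$ of (\ref{eq:interval}) is consistent provided that $\theta_R=\theta_+$ or $\varphi$ meets $h$ at infinity. If $\bx=\infty$ then $\varphi$ meets $h$ at infinity along $D$. If $\kappa<\infty$ then $h\le\varphi\le1+\kappa x$, with $\kappa>0$ by (b), and we use a sequence along which $h(x)/x\to\kappa$. This proves everything except the existence of solutions for exceptional data.

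Suppose then that the data are exceptional and that (c) also holds. Put $x_0=\bx$ and $\varphi=\ps$ on $[0,x_0]$. We extend $\varphi$ inductively. Suppose $\varphi$ is finite and convex on $[0,x_n]$, dominates $h$ there, has $\varphi'(x_n-)<\infty$, and that
\[
M_n(b):=\sup_{x_n<x<b}\frac{h(x)-\varphi(x_n)}{x-x_n}<\infty\qquad\text{for all }b>x_n .
\]
For $n=0$ this follows from (b) and (c). Since $\kappa=\infty$, we can choose $b$ with
\[
M:=M_n(b)>2\max\{M_n(x_n+1),\ \varphi'(x_n-),\ 1\}.
\]
Choose $x_{n+1}\in(x_n,b)$ at which the quotient is at least $(1-2^{-n-1})M$. Necessarily $x_{n+1}\ge x_n+1$. Continue $\varphi$ with slope $M$ up to $x_{n+1}$. This line dominates $h$ on the whole of $(x_n,b)$, and by (c) $h$ is bounded on bounded subsets of $(\bx,\infty)$. Hence $M_{n+1}$ is finite and the induction continues.

The resulting $\varphi$ lies in (\ref{eq:interval}) and satisfies $h(x_{n+1})\ge(1-2^{-n-1})\varphi(x_{n+1})$, so it is consistent. Since $\varphi(x)/x\to\infty$, the functions $\varphi+t(x-\bx)^+$, $t>0$, also meet $h$ at infinity (a device from \cite[Lemma 5.9]{HK}). They are therefore consistent too.
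\end{proof}

\begin{example}
Let $k\ge1$ be continuously differentiable with $k(0)=1$. Take $G=k(x)e^{\theta\tanh x}$ and $V=e^\theta$ on $\Theta=(0,\infty)$. Then $h=k$, (\ref{eq:gconvex}) holds, and every $C(\theta)$ is empty. If $\kappa<\infty$, there is a solution if and only if $\kappa>0$ and $k(x)\le1+\kappa x$ for all $x$. If $\kappa=\infty$ there is always a solution, however much $k$ oscillates. This decides whether the auxiliary function required in \cite[Theorem 5.4(3)]{HK} exists.
\end{example}

\subsection{Uniqueness}

All solutions agree on $K$, so the question is whether $\ps$ can be lowered inside a gap.

\begin{definition}\label{d:slack}
A bounded gap $(l,r)$ is \emph{slack} if
\[
\ps'(l-)<\ps'(l+),\qquad\ps'(r-)<\ps'(r+),\qquad\inf_{l<x<r}\frac{\ps(x)-h(x)}{(x-l)(r-x)}>0 .
\]
Here $\ps'(r+)=\infty$ if $\ps$ is infinite beyond $r$. When $\kappa<\infty$, the gap $(\bx,\infty)$ is slack if
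\[
\ps'(\bx-)<\kappa,\qquad\inf_{x>\bx}\frac{\ps(x)-h(x)}{\min\{x-\bx,1\}}>0 .
\]
When $\kappa=\infty$, it is slack if $Q(b)<\infty$ for some $b>\bx$.
\end{definition}

\begin{theorem}\label{t:unique}
Suppose there is a consistent $X\in\sX_0$. It is unique if and only if no gap is slack. Otherwise there are uncountably many.
\end{theorem}

\begin{proof}
For exceptional data the unbounded gap is slack, and Theorem \ref{t:exist} gives uncountably many solutions. For other data it suffices to prove two claims about the set (\ref{eq:interval}). Both claims hold whenever (b) does.

\emph{If some $\varphi$ in (\ref{eq:interval}) differs from $\ps$ in a gap, then that gap is slack.} On a bounded gap $(l,r)$ the function $\ps-\varphi$ is concave and non-negative, vanishes at the endpoints, and is not identically zero. Hence $\ps-h\ge\ps-\varphi\ge\delta(x-l)(r-x)$ for some $\delta>0$. Since $\varphi\le\ps$, with equality at $l$ and $r$,
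\[
\ps'(l-)\le\varphi'(l-)\le\varphi'(l+)<\ps'(l+),\qquad
\ps'(r-)<\varphi'(r-)\le\varphi'(r+)\le\ps'(r+).
\]
On $(\bx,\infty)$ with $\kappa<\infty$, concavity gives $\ps-\varphi\ge\delta\min\{x-\bx,1\}$, and the first chain of inequalities applies with $l=\bx$. On $(\bx,\infty)$ with $\kappa=\infty$, use (\ref{eq:Q}).

\emph{In a slack gap $\ps$ can be lowered within (\ref{eq:interval}) in uncountably many ways.} In the first two cases of Definition \ref{d:slack}, replace $\ps$ on the gap by
\begin{equation}\label{eq:lower}
\ps(x)-\e(x-l)(r-x)\qquad\text{or}\qquad\ps(x)-\e(1-e^{\bx-x}),
\end{equation}
respectively. For small $\e>0$ the derivative still jumps upwards at the ends of the gap, so the new function lies in $\Phi$, and it still dominates $h$. In the third case, continue $\ps$ from $\bx$ to $b$ with any slope greater than $Q(b)$, and set it equal to $\infty$ beyond $b$.
\end{proof}

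\begin{example}
In \cite[Example 6.1]{HK}, $G=(x-\theta)^+$ and $V$ is piecewise linear. Here $D=\{0,1,2,\dots\}$, and both $h$ and $\ps$ are the linear interpolation of $n\mapsto2^{n+1}-1$. No gap is slack. So the birth-death process found there is the only solution in $\sX_0$, although $V$ is not differentiable.
\end{example}

\subsection{Diffusions without jumps}

An element of $\sX_0$ has continuous paths when $m$ charges every open subinterval of $(0,\xi)$, that is, when $\varphi$ is strictly convex where it is finite. We call such a diffusion \emph{regular}. For regular diffusions the convention in (\ref{eq:value}) plays no role.

\begin{corollary}\label{c:regular}
There is a consistent regular diffusion if and only if {\rm(a)--(c)} hold, every gap on which $\ps$ is finite is slack, and $\ps$ is not affine on any non-degenerate interval contained in $K$.
\end{corollary}

\begin{proof}
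A strictly convex solution equals $\ps$ on $K$. By Lemma \ref{l:envelope}(ii) it differs from $\ps$ in each gap where $\ps$ is finite. Necessity follows from the first claim in the previous proof.

Conversely, apply (\ref{eq:lower}) in every such gap. Choose each $\e$ so small that the result dominates $h$, and that the slope at each end changes by at most a third of the jump of $\ps'$ there. Any finite number of these changes preserves convexity, and hence so do all of them together. The new function equals $\ps$ on $K$, so it remains left-continuous at $\bx$ and lies in (\ref{eq:interval}). An open interval on which it is affine cannot meet a gap and cannot lie in $K$. Hence it is strictly convex where finite, and for non-exceptional data we are done.

For exceptional data its left derivative at $\bx$ is still finite. Extend it as in the proof of Theorem \ref{t:exist}, and add $x-\bx-1+e^{\bx-x}$ for $x>\bx$. This term is positive, strictly convex and $O(x)$, so the sum still meets $h$ at infinity.
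\end{proof}

\begin{example}
The sufficient conditions of \cite[Theorem 5.4]{HK} are not necessary, even for smooth increasing payoffs and regular diffusions. Let $\Theta=(0,\infty)$ and
\[
G(x,\theta)=\exp(\theta x+4x-\sin^2\pi x),\qquad V(\theta)=\max_{n=0,1,2,\dots}e^{\theta n-n^2}.
\]
Then $h=\exp(\lambda(x)+4x-\sin^2\pi x)$, where $\lambda$ is the linear interpolation of $n\mapsto n^2$. Condition (\ref{eq:gconvex}) holds and $D=\{0,1,2,\dots\}$. The relevant case of \cite[Theorem 5.4]{HK} requires $h$ to be convex, but
\[
h''(1/8)/h(1/8)=(5-\pi/\sqrt2)^2-\sqrt2\,\pi^2<0 .
\]
On the other hand, $\ps$ is the linear interpolation of $n\mapsto e^{n^2+4n}$. On each gap it is the chord of the strictly convex function $e^{\lambda(x)+4x}\ge h(x)$, and it has a kink at every integer. So (b) holds and every gap is slack. Hence there is a consistent regular diffusion.
\end{example}

\section{The Inverse Problem without Single Crossing or Reflection}\label{s:hard}

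Theorem \ref{t:exist} works because the data dictate where a solution touches $h$. We now show that, once either structural hypothesis is removed, choosing the contact points is as hard as satisfying a Boolean formula. Recall that satisfiability of formulae in conjunctive normal form is NP-complete \cite{Cook}.

\begin{theorem}\label{t:hard}
Let $\Theta=[0,1]$ and $V\equiv1$. From a formula $F$ in conjunctive normal form one can write down, in polynomial time, explicit positive payoffs $G_1$ and $G_2$ with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $G_1$ is twice continuously differentiable on $[0,\infty)\times\Theta$ and strictly increasing in $x$. There is a consistent $X\in\sX_0$ if and only if $F$ is satisfiable, and then $X$ may be taken to be regular.
\item[{\rm(ii)}] $G_2$ is locally Lipschitz and satisfies Assumption \ref{ass} on $\R\times\Theta$. There is a consistent $X\in\sX$ if and only if $F$ is satisfiable, and then $X$ may be taken to be a birth-death process.
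\end{enumerate}
In particular, both existence problems are NP-hard.
\end{theorem}

\subsection{Encoding a formula}

Let $F$ have variables $z_1,\dots,z_n$ and $N$ non-empty clauses. Put $p_i=6i-3$. Represent $z_i$ by the point $p_i-1$, and its negation by $p_i+1$. Let $S_j$ be the set of points representing the literals of the $j$th clause.

\begin{lemma}\label{l:decode}
Suppose $2H(p_i)>H(p_i-1)+H(p_i+1)$ for every $i$. If a convex function $U\ge H$ equals $H$ at some point of each $S_j$, then $F$ is satisfiable.
\end{lemma}

\begin{proof}
By convexity, $U$ cannot equal $H$ at both $p_i-1$ and $p_i+1$. Declare $z_i$ true if and only if $U(p_i-1)=H(p_i-1)$. Then every literal at whose point $U=H$ is true.
\end{proof}

Let $\omega(t)=((1-t^2)^+)^3$ and $\e=7^{-4n}/(3000N)$. Define
\[
w_j(x)=1-\sum_{b\in S_j\cup\{-3\}}\omega(x-b),\qquad
W(x,\theta)=\e\sin^4(N\pi\theta)\,w_j(x)\quad\text{for }\theta\in I_j=\Big[\frac{j-1}N,\frac jN\Big].
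\]
The function $w_j$ takes values in $[0,1]$, vanishes exactly on $S_j\cup\{-3\}$, and equals $1$ outside $[-4,6n]$. Also $|w_j'|\le6$. The function $W$ is $C^2$, with $|W_x|\le6\e$ and $|W_{x\theta}|\le78N\e$. Write $\theta_j$ for the midpoint of $I_j$, so that $W(\cdot,\theta_j)=\e w_j$.

\subsection{Payoffs without single crossing}

\begin{proof}[Proof of Theorem \ref{t:hard}(i)]
For $x\ge0$ set
\[
q(x)=1+20x+x^2,\qquad H(x)=q(x)+\tfrac32\sum_{i=1}^n\omega(x-p_i),\qquad G_1=He^{-W}.
\]
We have $H'\ge11$, and $H\le7^{4n}$ on $[0,6n]$, so $G_1$ is strictly increasing in $x$. Also $2H(p_i)-H(p_i-1)-H(p_i+1)=1$.

Suppose $\varphi\in\Phi$ is consistent. Taking $\theta=0$ in (\ref{eq:forward}) gives $\varphi\ge H$. The ratio $G_1(\cdot,\theta_j)/\varphi$ is upper semicontinuous, and is at most $e^{-\e}$ beyond $6n$. It therefore attains its supremum, which is $1$. At a maximiser $w_j=0$ and $\varphi=H$, so Lemma \ref{l:decode} applies.

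Conversely, take a satisfying assignment. Put $t_i=x-p_i$ if $z_i$ is true and $t_i=p_i-x$ if not, and let
\[
\varphi(x)=q(x)+\tfrac34\sum_{i=1}^n\big((1+t_i)(3-t_i)\big)^+ .
\]
The $i$th summand vanishes outside $(p_i-3,p_i+3)$. So $\varphi(0)=1$ and $\varphi''\ge1/2$ as a distribution, and $\varphi\in\Phi$ is strictly convex. For $|t|\le1$,
\[
\tfrac32\omega(t)\le\tfrac32(1+t)(1-t)\le\tfrac34(1+t)(3-t).
\]
Hence $\varphi\ge H\ge G_1$. Moreover $\varphi=H$ where $t_i=-1$, that is, at the point of every true literal. Each $S_j$ contains such a point, so (\ref{eq:forward}) equals $1$ on each $I_j$.
\end{proof}

\begin{remark}
Part of the obstruction does not depend on complexity assumptions. For the single clause $z_1\vee\neg z_1$ the proof gives two solutions. Their average exceeds $H$ at both $p_1-1$ and $p_1+1$, so neither it nor any larger function is consistent. Thus the solution set is not convex and has no greatest element, in contrast with (\ref{eq:interval}).
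\end{remark}

\subsection{Diffusions without reflection}

In $\sX$ the eigenfunctions form a two-dimensional space. We use the second dimension to restore single crossing without affecting the encoding. The next lemma is a form of the harmonic function technique of Beibel and Lerche \cite{BL} and Christensen and Irle \cite{CI}. A proof is in the Appendix.

\begin{lemma}\label{l:majorant}
Let $X\in\sX$. Let $f>0$ be continuous on $\R$, with $\E[e^{-\rho\Gamma_\tau}f(B_\tau)]\le1$ for all $\tau$ as in (\ref{eq:value}). Then there is a convex, lower semicontinuous $U:\R\to(0,\infty]$ such that $U\ge f$ and $\E[e^{-\rho\Gamma_\tau}U(B_\tau)]\le1$ for all such $\tau$, where $0\cdot\infty=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:hard}(ii)]
\emph{The payoff.} For $k\in\Z$ let $a_k=11/2$ if $k$ is odd and $a_k=7$ if $k$ is even. Given a solution $u$ of
\begin{equation}\label{eq:rec}
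u_{k+1}+u_{k-1}=a_ku_k,
\end{equation}
let $H_u$ be the function which is affine between consecutive integers and satisfies
\[
H_u(3k)=u_k,\qquad H_u(3k+1)=\frac{2u_k+u_{k+1}}5,\qquad H_u(3k+2)=\frac{u_k+2u_{k+1}}5 .
\]
Let $c$ and $s$ be the solutions with $c_0=1$, $c_{\pm1}=7/2$ and $s_0=0$, $s_{\pm1}=\pm1$. Set
\[
G_2(x,\theta)=\big(H_c(x)+\theta H_s(x)\big)e^{-W(x,\theta)} .
\]
Since $p_i=3k$ with $k$ odd, $H_c(p_i-1)+H_c(p_i+1)=\frac{19}{10}H_c(p_i)$. So $H_c$ satisfies the hypothesis of Lemma \ref{l:decode}.

The sequences $c\pm s$ increase away from $k=0$, so they are positive, and $y=H_s/H_c$ satisfies $|y|<1$. From $c_ks_{k+1}-c_{k+1}s_k=1$ we find that $H_cH_s'-H_sH_c'$ equals $1/5$, $3/25$ and $1/5$ on the three unit intervals of $[3k,3k+3]$. Thus $y$ is strictly increasing. On $[-4,6n]$ we have $H_c\le7^{2n}$, and so $y'\ge\frac3{25}7^{-4n}$. At non-integer points of this interval,
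\[
\frac{\partial^2\log G_2}{\partial x\,\partial\theta}=\frac{y'}{(1+\theta y)^2}-W_{x\theta}\ge\frac3{100}7^{-4n}-78N\e>0 .
\]
Outside it $W_{x\theta}=0$. Hence $\partial_\theta\log G_2$ is strictly increasing in $x$, and Assumption \ref{ass} holds.

\emph{From an assignment to a diffusion.} Given a satisfying assignment, put $t_{2i-2}=t_{2i-1}=2$ for each $i$ such that $z_i$ is true, and $t_k=1$ for all other $k\in\Z$. For a solution $u$ of (\ref{eq:rec}), let $\hat u$ interpolate $H_u$ linearly between the points $3k$ and $3k+t_k$, $k\in\Z$. These include $-3$, $0$ and the point of every true literal. At the omitted integer of $[3k,3k+3]$, $\hat u-H_u$ equals $u_{k+1}/5$ or $u_k/5$. So $\hat u\ge H_u$ if $u$ is positive.

The slopes of $\hat u$ on $(3k,3k+t_k)$ and $(3k+t_k,3k+3)$ are
\[
\frac{u_{k+1}-(4-t_k)u_k}5\qquad\text{and}\qquad\frac{(1+t_k)u_{k+1}-u_k}5 .
\]
It follows that $\hat u''=2\rho\,\hat u\,m$, where
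\[
2\rho\,m=\sum_{k\in\Z}\Big(\delta_{3k+t_k}+\frac{a_k-5+t_k-t_{k-1}}5\,\delta_{3k}\Big).
\]
This measure does not depend on $u$. It is positive, because $t_k=t_{k-1}$ for odd $k$ and $a_k=7$ for even $k$. Let $X$ have speed measure $m$ on $J=\R$.

For $\theta\in I_j$, the function $\hat c+\theta\hat s$ is a positive eigenfunction which equals $1$ at $0$ and dominates $G_2(\cdot,\theta)$. Hence $V_X(\theta)\le1$. It equals $G_2(\cdot,\theta)$ at $-3$ and at some $b\in S_j$. Stopping on leaving $(-3,b)$ gives $V_X(\theta)=1$.

\emph{From a diffusion to an assignment.} Let $X\in\sX$ be consistent. Lemma \ref{l:majorant}, applied at $\theta=0$ and $\theta=1$, gives functions $U_0\ge H_c$ and $U_1\ge H_c+H_s$. Fix $j$, and put
\[
U=(1-\theta_j)U_0+\theta_jU_1,\qquad f=H_c+\theta_jH_s\le U .
\]
Suppose that $U>f$ at every point of $S_j$. Then the upper semicontinuous function $G_2(\cdot,\theta_j)/U$ is less than $1$ on $[-2,6n]$, and is at most $e^{-\e}$ beyond $6n$. So $G_2(\cdot,\theta_j)\le(1-\delta)U$ on $[-2,\infty)$ for some $\delta\in(0,1)$. For $x<-2$ we have $y(x)<y(-2)<0$, and therefore $f\le(1-\delta')U_0$ there, with $\delta'=\theta_j|y(-2)|\in(0,1)$. Consequently
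\[
G_2(\cdot,\theta_j)\le(1-\delta)U+\delta(1-\delta')U_0\qquad\text{on }\R .
\]
This gives $V_X(\theta_j)\le1-\delta\delta'$, a contradiction.

Thus $U=f$ at some point of $S_j$. Since $0<\theta_j<1$, we have $U_0=H_c$ at that point. The function $U_0$ does not depend on $j$, so Lemma \ref{l:decode} shows that $F$ is satisfiable.
\end{proof}

\section{Further remarks}

\subsection{Several parameters}\label{ss:multi}

Although single crossing cannot simply be dropped, it can be replaced by the twist condition of optimal transport (see \cite{Vil}), provided there is no contact at infinity.

\begin{proposition}
Let $\Theta\subseteq\R^d$ be open. Suppose $G>0$, that $G$ and $\nabla_\theta G$ are continuous, and that $x\mapsto\nabla_\theta\log G(x,\theta)$ is injective for each $\theta$. Suppose also that $f_\theta(x)/h(x)\to0$ as $x\to\infty$, locally uniformly in $\theta$. Put $\kappa=\infty$ and $D=\{0\}\cup\{x:C(\theta)=\{x\}\text{ for some }\theta\}$. Then Theorems \ref{t:exist} and \ref{t:unique} and Corollary \ref{c:regular} hold, with no data counted as exceptional.
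\end{proposition}

\begin{proof}
It is enough to show that $\varphi\in\Phi$ is consistent if and only if (\ref{eq:gconvex}) holds, $\varphi\ge h$, and $\varphi=h$ on $D$. The proofs in Section \ref{s:inverse} then apply as in the case $\theta_R=\theta_+$.

Necessity follows as in Proposition \ref{p:reduce}, since every supremum is attained. Conversely, assume the three conditions. Locally in $\theta$, the sets $C(\theta)$ are non-empty and lie in a fixed interval $[0,R]$, and $V=\max_{x\le R}G(x,\cdot)/h(x)$. So $\log V$ is locally Lipschitz, and hence differentiable on a dense set. At a point of differentiability each $x\in C(\theta)$ solves $\nabla_\theta\log G(x,\theta)=\nabla\log V(\theta)$, so $C(\theta)$ is a singleton. Step 1 of the proof of Proposition \ref{p:reduce} now covers every $\theta$.
\end{proof}

\subsection{Stopping only on the state space}\label{ss:literal}

Return to Assumption \ref{ass}, but suppose that $X\in\sX_0$ may not be stopped at levels which it jumps over. Let $E_\varphi$ consist of $0$ and those finite $x\in(0,\xi]$ near which $\varphi$ is not affine. This is the closure of the state space of $X$. The argument for (\ref{eq:forward}) shows that the value is now $\sup_{x\in E_\varphi}G(x,\theta)/\varphi(x)$.

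We settle existence under this convention too. Domination of $h$ inside the gaps is no longer required, but the forced contact points must belong to the state space. Let $\varphi_\circ$ be given by (\ref{eq:envelope}) with $\kappa$ replaced by $\infty$.

\begin{theorem}
There is $\varphi\in\Phi$ with $\sup_{x\in E_\varphi}G(x,\theta)/\varphi(x)=V(\theta)$ for all $\theta\in\Theta$ if and only if the following hold.
\begin{enumerate}
\item[{\rm(a$'$)}] (\ref{eq:gconvex}) holds, $\varphi_\circ\in\Phi$, $\varphi_\circ=h$ on $D$, and $D\subseteq E_{\varphi_\circ}$.
\item[{\rm(b$'$)}] If $\theta_R<\theta_+$ and $\bx<\infty$, then $\varphi_\circ(\bx)<\infty$, and there are $k\in(\varphi_\circ'(\bx-),\infty]$ and $x_n\to\infty$ such that $h(x_n)<\infty$, $h(x_n)/x_n\to k$ and, if $k<\infty$,
\[
\limsup_n\big\{h(x_n)-\varphi_\circ(\bx)-k(x_n-\bx)\big\}<0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
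We use Proposition \ref{p:reduce} with $A=E_\varphi$. If $\varphi$ is a solution, then (\ref{eq:gconvex}) holds, $\varphi\le\varphi_\circ$, and both functions equal $h$ on $D$. If $\varphi_\circ$ were affine near some positive $x\in D$, convexity would force $\varphi=\varphi_\circ$ near $x$, contradicting $D\subseteq E_\varphi$. This gives (a$'$).

In the situation of (b$'$), $\varphi$ meets $h$ at infinity along a sequence $x_n\in E_\varphi$. So $\varphi$ is finite and is not eventually affine. With $k=\lim\varphi(x)/x$ we get $h(x_n)/x_n\to k$ and $k>\varphi'(\bx-)\ge\varphi_\circ'(\bx-)$. If $k<\infty$ then $\varphi(x)-kx$ is strictly decreasing. Since $h(x_n)\le\varphi(x_n)$ and $\varphi(\bx)=\varphi_\circ(\bx)$, (b$'$) follows.

Conversely, assume (a$'$) and (b$'$). By Lemma \ref{l:envelope}, $E_{\varphi_\circ}\subseteq K$ and $\varphi_\circ\ge h$ on $K$. So $\varphi_\circ$ is a solution if $\theta_R=\theta_+$ or $\bx=\infty$. Otherwise, keep $\varphi_\circ$ on $[0,\bx]$ and continue it piecewise linearly through points $(x_n,y_n)$ chosen as follows. If $k=\infty$, take $y_n=h(x_n)$, along a subsequence so sparse that the slopes exceed $\varphi_\circ'(\bx-)$ and increase strictly. If $k<\infty$, take
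\[
y_n=\varphi_\circ(\bx)+k(x_n-\bx)-\e(1-e^{\bx-x_n})
\]
along an increasing subsequence, with $\e>0$ small and the initial terms discarded. In both cases the new function $\varphi$ lies in $\Phi$, and $E_\varphi=E_{\varphi_\circ}\cup\{x_n:n\ge1\}$. Moreover $y_n\ge h(x_n)$ and $h(x_n)/y_n\to1$. Proposition \ref{p:reduce} completes the proof.
\end{proof}

\appendix
\section{Proofs}

Inequality (\ref{eq:sc}) is unchanged if $G(x,\theta)$ is replaced by $f_\theta(x)$. Note also that $f_\theta/h$ is upper semicontinuous.

\medskip\noindent{\bf Proof of Lemma \ref{l:order}.}
(i) If $f_\theta$ vanishes on $(x,\infty)$ there is nothing to prove. Let $y>x$ with $f_\theta(y)>0$. Since $f_{\theta'}(x)=h(x)\ge1$,
\[
f_{\theta'}(x)f_\theta(y)<f_\theta(x)f_{\theta'}(y)\le f_{\theta'}(x)f_{\theta'}(y).
\]
So $\gamma=f_\theta(y)/f_{\theta'}(y)<1$, and $y\notin C(\theta)$. For $z>y$, (\ref{eq:sc}) gives $f_\theta(z)\le\gamma f_{\theta'}(z)\le\gamma h(z)$.

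(ii) By (\ref{eq:gconvex}), $V=\sup_xG(x,\cdot)/h(x)$ is a supremum of continuous functions. For $\theta<\theta_R$, part (i) shows that the supremum in (\ref{eq:gconvex}) is attained, so $C(\theta)\ne\emptyset$. Again by (i), the open intervals $(\inf C(\theta),\sup C(\theta))$ are pairwise disjoint. Only countably many of them can be non-empty. \qed

\medskip\noindent{\bf Proof of Lemma \ref{l:escape}.}
The supremum in (\ref{eq:gconvex}) is not attained. So for each $\eta\in(0,1)$ there are arbitrarily large $y$ with $f_\theta(y)\ge\eta h(y)$. For such $y$, and for $x<y$ and $\theta'>\theta$,
\[
f_{\theta'}(x)f_\theta(y)\le f_\theta(x)f_{\theta'}(y)\le f_\theta(x)f_\theta(y)/\eta .
\]
Thus $\eta f_{\theta'}\le f_\theta$ everywhere, and letting $\eta\uparrow1$ gives the first claim. The same display is valid for $x>y$ and $\theta'<\theta$. Together with the first claim, this gives the second for all $x>y$. \qed

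\medskip\noindent{\bf Proof of Lemma \ref{l:envelope}.}
Call the lines appearing in (\ref{eq:envelope}) admissible.

(i) Extend $\varphi$ by $1$ to the negative half-line. It is then the supremum of its affine minorants, and each of these is admissible.

(ii) Let $(l,r)$ be a bounded gap. Some point of $D$ lies in $[r,\infty)$, and $h$ is finite there, so $\ps(r)<\infty$. The line through $(l,\ps(l))$ and $(r,\ps(r))$ has slope in $[0,\kappa]$ and lies below $\ps$ outside $(l,r)$. It is therefore admissible, and so it equals $\ps$ on $[l,r]$. For the last claim, note that an admissible line stays admissible if its value at $\bx$ is kept fixed and its slope is raised to any finite value not exceeding $\kappa$.

(iii) An element $\varphi$ of $\Phi$ is left-continuous, and is right-continuous at $x$ if it is finite somewhere to the right of $x$. Each $x\in K$ is the limit of a monotone sequence $x_n\in D$. If $\varphi=h$ on $D$, then $\varphi(x)=\lim h(x_n)\ge h(x)$. \qed

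\medskip\noindent{\bf Proof of Lemma \ref{l:majorant}.}
Let $\chi$ and $\zeta$ be eigenfunctions with $\chi(0)=1$, $\zeta(0)=0$ and $\zeta'(0)=1$. Then $\zeta(x)$ has the sign of $x$. For $a<0<b$ in $J$, let $\tau$ be the exit time of $(a,b)$, and put $\pi_x=\E[e^{-\rho\Gamma_\tau};B_\tau=x]>0$ for $x\in\{a,b\}$. Optional stopping and the hypothesis give
\[
\pi_a\zeta(a)+\pi_b\zeta(b)=0,\qquad\pi_a(f-\chi)(a)+\pi_b(f-\chi)(b)\le0 .
\]
Hence $(f-\chi)(b)/\zeta(b)\le(f-\chi)(a)/\zeta(a)$. Choose $\lambda$ between the supremum of the left-hand side over $b$ and the infimum of the right-hand side over $a$. Then $U=\chi+\lambda\zeta$ satisfies $U(0)=1$ and $U\ge f$ on $J$. Being a positive eigenfunction, it is convex.

Extend $U$ by its limits at the finite endpoints of $J$, and by $+\infty$ outside the closure of $J$. The extension is convex and lower semicontinuous, and it dominates $f$. The bound on the expectation follows from Fatou's lemma, applied to the positive local martingale $e^{-\rho\Gamma}U(B)$. \qed

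\end{document}
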